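\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newcommand{\R}{\mathbb R}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A truncation proof for a critical Kirchhoff problem]{On the threshold for a critical Kirchhoff problem in high dimension: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faraci and Silva on global minimizers for a perturbed critical Kirchhoff problem in dimension $N>4$. One elementary inequality, obtained by cutting a function at a given height, yields both the weak lower semicontinuity of the energy and the test function estimate in the borderline case. The proof needs no fiber maps, no concentration-compactness or Brezis--Lieb lemma, and no asymptotic expansions. We also give brief proofs of their results on local minimizers, mountain pass solutions and non-existence.
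\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In Kirchhoff's model of a vibrating string \cite{K}, the tension depends on the total elongation. The stationary states solve an elliptic equation in which the Laplacian is multiplied by the nonlocal coefficient $a+b\int|\nabla u|^2dx$; see \cite{PR} for a survey. When the nonlinearity has critical growth, compactness is lost, as in the problem of Brezis and Nirenberg \cite{BN}.

In dimension $N>4$ the critical exponent is less than $4$, so the nonlocal term can compensate for this loss. Faraci and Farkas \cite{FF} showed that the energy is sequentially weakly lower semicontinuous when $a^{\frac{N-4}{2}}b$ is at least an explicit constant, and this constant is optimal \cite{FFK}. Naimen and Shibata \cite{NS} found two positive solutions for power perturbations. For general perturbations, Faraci and Silva \cite{FS} used the fibering method to identify the value of the parameter at which a non-zero global minimizer appears. Their scheme has been adapted to the fractional Laplacian \cite{AMS}, the $p$-Laplacian \cite{CFS} and mixed operators \cite{FJT}. Anello \cite{An} has since obtained global minimizers under weaker conditions on the perturbation and on $a,b$.

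Our purpose is to give a simpler proof of the main theorem of \cite{FS}. It concerns the problem
\[
(\mathcal P_\lambda)\qquad
\begin{cases}
-\left(a+b\displaystyle\int_\Omega|\nabla u|^2dx\right)\Delta u=|u|^{q-2}u+\lambda f(x,u)&\text{in }\Omega,\\[2mm]
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $\Omega\subset\R^N$ is a bounded domain, $N>4$, $a,b,\lambda>0$ and $q=2^*=\frac{2N}{N-2}\in(2,4)$.

We write $\|u\|=\|\nabla u\|_2$ and let $S_N$ be the best constant in the Sobolev inequality $S_N\|u\|_q^2\le\|u\|^2$; it is the same for $\Omega$ and for $\R^N$. Set
\[
C_1(N)=\frac{4(N-4)^{\frac{N-4}{2}}}{N^{\frac{N-2}{2}}S_N^{\frac N2}},\qquad
C_2(N)=\frac{2(N-4)^{\frac{N-4}{2}}}{(N-2)^{\frac{N-2}{2}}S_N^{\frac N2}},
\]
so that $C_1(N)<C_2(N)$. The following hypotheses are in force throughout:
\begin{itemize}
\item[$(\mathcal F_1)$] $f:\Omega\times\R\to\R$ is Carath\'eodory and $f(\cdot,0)=0$;
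\item[$(\mathcal F_2)$] for a.a.\ $x$, one has $f(x,v)v>0$ whenever $v\ne0$;
\item[$(\mathcal F_3)$] $|f(x,v)|\le c(1+|v|^{p-1})$ for some $c>0$ and $p\in(2,q)$;
\item[$(\mathcal F_4)$] $f(x,v)/v\to0$ as $v\to0$, uniformly in $x$.
\end{itemize}
In \cite{FS} it is also required that $f(x,v)\ge\mu>0$ for $v$ in some interval. We shall not need this.

Let $F(x,v)=\int_0^vf(x,t)\,dt$ and
\[
A(u)=\frac a2\|u\|^2+\frac b4\|u\|^4,\qquad
\Phi_0(u)=A(u)-\frac1q\|u\|_q^q,\qquad
J(u)=\int_\Omega F(x,u)\,dx.
\]
The weak solutions of $(\mathcal P_\lambda)$ are the critical points of $\Phi_\lambda=\Phi_0-\lambda J\in C^1(H^1_0(\Omega))$. Since $J(u)>0$ for $u\neq0$, we may define
\begin{equation}\label{quot}
Q(u)=\frac{\Phi_0(u)}{J(u)},\qquad
\lambda_0^*=\lambda_0^*(a,b)=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}Q(u).
\end{equation}
The main result is \cite[Theorem 1.1]{FS}.

\begin{theor}\label{T1}
If $a^{\frac{N-4}{2}}b>C_1(N)$, then $\lambda_0^*>0$ and the following hold.
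\begin{itemize}
\item[i)] For $\lambda>\lambda_0^*$, $\Phi_\lambda$ has a global minimizer of negative energy.
\item[ii)] For $\lambda=\lambda_0^*$, $\Phi_\lambda$ has a non-zero global minimizer, and its energy is zero.
\item[iii)] For $0<\lambda<\lambda_0^*$, $\Phi_\lambda$ is positive on $H^1_0(\Omega)\setminus\{0\}$, so $0$ is its only global minimizer.
\end{itemize}
If $a^{\frac{N-4}{2}}b=C_1(N)$, then $\lambda_0^*=0$ and {\rm i)} holds for every $\lambda>0$. All the minimizers in {\rm i)} and {\rm ii)} are non-zero solutions of $(\mathcal P_\lambda)$. Finally, $\lambda_0^*(a_k,b_k)\to0$ whenever $a_k\to a>0$, $b_k\to b>0$ and $a_k^{\frac{N-4}{2}}b_k\downarrow C_1(N)$.
\end{theor}

The other results of \cite{FS} for general $f$ also have short proofs in this setting. They play no part in the proof of Theorem \ref{T1}. The first contains \cite[Theorems 1.2 and 1.6]{FS}; in this range of $a,b$ it was proved in \cite{CFS}.

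\begin{theor}\label{T2}
If $a^{\frac{N-4}{2}}b>C_1(N)$, there is $\delta\in(0,\lambda_0^*]$ such that $\Phi_\lambda$ has a local minimizer of positive energy for every $\lambda\in(\lambda_0^*-\delta,\lambda_0^*)$.
\end{theor}

The next two are \cite[Theorems 1.3 and 1.4]{FS}, the latter without the differentiability hypothesis $(\mathcal F_5)$ made there.

\begin{theor}\label{T3}
Problem $(\mathcal P_\lambda)$ has a mountain pass solution of positive energy if $a^{\frac{N-4}{2}}b>C_2(N)$ and $\lambda>\lambda_0^*-\delta$, and also if $a^{\frac{N-4}{2}}b=C_2(N)$ and $\lambda$ is large.
\end{theor}

\begin{theor}\label{T4}
If $a^{\frac{N-4}{2}}b>C_2(N)$, there is $\lambda^*\in(0,\lambda_0^*)$ such that the equation $\Phi_\lambda'(u)u=0$ has a solution $u\neq0$ exactly when $\lambda\ge\lambda^*$. In particular, $(\mathcal P_\lambda)$ has only the zero solution for $\lambda<\lambda^*$.
\end{theor}

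Our proof of Theorem \ref{T1} differs from the earlier ones in three places.
\begin{itemize}
\item[1)] Lower semicontinuity is derived from the Brezis--Lieb lemma in \cite{FF,AMS} and from Lions' concentration-compactness principle in \cite{CFS,FJT}. Here it follows from the truncation inequality \eqref{key} and Rellich's theorem.
\item[2)] In \cite{FS,CFS}, the equality $\lambda_0^*=0$ rests on asymptotic expansions for a Sobolev extremal multiplied by a cut-off function. Here the same inequality \eqref{key} bounds the energy of the test function in one line.
\item[3)] In \cite{FS,CFS}, $\lambda_0^*$ is constructed by solving a system for the fiber map on every ray, and its positivity and the existence of a minimizer at $\lambda_0^*$ need separate arguments. We obtain both by minimizing $Q$. Formula \eqref{quot} also gives the limit $\lambda_0^*(a_k,b_k)\to0$ without a second test function estimate.
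\end{itemize}

Several ingredients are classical. The truncations are Stampacchia's \cite{St}, and cutting at a height is a standard way to isolate the concentrating part of a sequence. The superadditivity of the Kirchhoff term is also used in \cite{FF,CFS}. Subtracting a constant from a Sobolev extremal goes back to Aubin \cite{A2}. The ball on which we estimate $J$ is that of \cite[Corollary 2.1]{BN} and \cite{FS}, and $Q$ is a nonlinear Rayleigh quotient in the spirit of Il'yasov \cite{Il}. Our contribution is the reduction of both analytic steps to \eqref{key}, and the short proof that results.

\begin{rem}
Properties {\rm i)} and {\rm iii)} determine $\lambda_0^*$, so \eqref{quot} is the extremal parameter of \cite{FS}. We do not revisit the Nehari manifold analysis of \cite{FS} for pure powers, nor the range $a^{\frac{N-4}{2}}b<C_1(N)$. Theorem numbers in \cite{FS} refer to the arXiv version.
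\end{rem}

The paper has two further sections:
\begin{itemize}
\item Section \ref{S2} contains the truncation inequality and its consequences;
\item Section \ref{S3} completes the proof of Theorem \ref{T1} and then treats Theorems \ref{T2}--\ref{T4}.
\end{itemize}

\section{Preliminary results}\label{S2}

Extending functions by zero, we regard $H^1_0(\Omega)$ as a subspace of $D=\{u\in L^q(\R^N):\nabla u\in L^2(\R^N)\}$, on which $A$ and $\Phi_0$ are still defined. By the theorem of Aubin and Talenti \cite{A1,Ta}, the inequality $S_N\|u\|_q^2\le\|u\|^2$ holds on $D$, with equality for
\[
U_\varepsilon(x)=c_0\left(\frac{\varepsilon}{\varepsilon^2+|x|^2}\right)^{\frac{N-2}{2}}
=\varepsilon^{-\frac{N-2}{2}}U_1(x/\varepsilon),\qquad c_0,\varepsilon>0.
\]
The norm $\|U_\varepsilon\|$ is independent of $\varepsilon$. Put
\[
\kappa=\left(\frac{C_1(N)}{a^{\frac{N-4}{2}}b}\right)^{\frac{2}{N-2}}.
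\]
The two cases of Theorem \ref{T1} are $\kappa<1$ and $\kappa=1$.

\begin{lem}\label{sob}
One has $\Phi_0\ge(1-\kappa)A$ on $D$. For a suitable $c_0$, fixed from now on, equality holds at every $U_\varepsilon$.
\end{lem}

\begin{proof}
Differentiation shows that the maximum below is attained only at $t_0=\big(\frac{4a}{(N-4)b}\big)^{1/2}$, so
\begin{equation}\label{max}
\max_{t>0}\ \frac{\frac1qS_N^{-q/2}\,t^q}{\frac a2t^2+\frac b4t^4}
=\frac{N-4}{Na}\,S_N^{-\frac{N}{N-2}}\,t_0^{\frac{4}{N-2}}=\kappa .
\end{equation}
The Sobolev inequality now gives $\frac1q\|u\|_q^q\le\kappa A(u)$. For equality, choose $c_0$ so that $\|U_\varepsilon\|=t_0$.
\end{proof}

For $m>0$ and $v\in\R$, let $T_mv=\max\{-m,\min\{v,m\}\}$ and $G_mv=v-T_mv$. Both operations map $D$ and $H^1_0(\Omega)$ into themselves. Define
\[
R_m(u)=\frac1q\int_{\R^N}\big(|u|^q-|G_mu|^q\big)\,dx .
\]
Since $|v|-m\le|G_mv|\le|v|$, the mean value theorem gives
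\begin{equation}\label{sub}
0\le\frac1q\big(|v|^q-|G_mv|^q\big)\le m|v|^{q-1}.
\end{equation}
Thus $R_m$ is a \emph{subcritical} term.

\begin{lem}[Truncation inequality]\label{trunc}
For all $u\in D$ and $m>0$,
\begin{equation}\label{key}
\Phi_0(u)\ \ge\ A(T_mu)+\Phi_0(G_mu)-R_m(u).
\end{equation}
\end{lem}

\begin{proof}
Almost everywhere, $\nabla T_mu=\chi_{\{|u|<m\}}\nabla u$ and $\nabla G_mu=\chi_{\{|u|\ge m\}}\nabla u$. Hence $\|u\|^2=\|T_mu\|^2+\|G_mu\|^2$, and therefore $A(u)\ge A(T_mu)+A(G_mu)$. Now subtract $\frac1q\|u\|_q^q=\frac1q\|G_mu\|_q^q+R_m(u)$.
\end{proof}

We use \eqref{key} twice. Dropping $\Phi_0(G_mu)$ gives lower semicontinuity, and dropping $A(T_mu)$ gives the test function estimate.

\begin{prop}\label{lsc}
If $\kappa\le1$, then $\Phi_0$ is sequentially weakly lower semicontinuous on $H^1_0(\Omega)$.
\end{prop}

\begin{proof}
Let $u_k\rightharpoonup u$ and fix $m$. By Rellich's theorem, $u_k\to u$ in $L^s(\Omega)$ for $1\le s<q$. Hence $R_m(u_k)\to R_m(u)$ by \eqref{sub}. Also, $T_mu_k$ is bounded in $H^1_0(\Omega)$ and tends to $T_mu$ in $L^2(\Omega)$, so $T_mu_k\rightharpoonup T_mu$. Since $\Phi_0(G_mu_k)\ge0$ by Lemma \ref{sob}, inequality \eqref{key} yields
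\[
\liminf_k\Phi_0(u_k)\ge A(T_mu)-R_m(u)\ge A(T_mu)-\frac1q\|u\|_q^q .
\]
As $m\to\infty$, $\|T_mu\|\to\|u\|$ by monotone convergence, so the right-hand side tends to $\Phi_0(u)$.
\end{proof}

We turn to the extremal parameter. By $(\mathcal F_2)$--$(\mathcal F_4)$, for each $\eta>0$ there is $C_\eta$ such that both $F(x,v)$ and $f(x,v)v$ lie between $0$ and $\eta v^2+C_\eta|v|^p$. As $2<p<q<4$, the Sobolev and Rellich theorems give
\begin{equation}\label{J}
\begin{gathered}
J\text{ is sequentially weakly continuous},\qquad J(0)=0,\qquad J(u)>0\text{ for }u\ne0,\\
J(u)/A(u)\to0\quad\text{as }\|u\|\to0\text{ and as }\|u\|\to\infty .
\end{gathered}
\end{equation}

\begin{prop}\label{ext}
The following hold.
\begin{itemize}
\item[i)] If $\kappa<1$, then $J$ is bounded away from zero on each set $\{Q\le L\}$, $L>0$. Moreover $\lambda_0^*=Q(u_0)>0$ for some $u_0\in H^1_0(\Omega)\setminus\{0\}$.
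\item[ii)] If $\kappa=1$, then $\lambda_0^*=0$.
\end{itemize}
\end{prop}

\begin{proof}
i) On $\{Q\le L\}$, Lemma \ref{sob} gives $J/A\ge(1-\kappa)/L$. By \eqref{J}, $\|u\|$ stays in a compact subinterval of $(0,\infty)$ on this set, and so $J\ge(1-\kappa)A/L$ is bounded away from zero there. Consequently a minimizing sequence for $Q$ has a subsequence converging weakly to some $u_0$ with $J(u_0)>0$. By Proposition \ref{lsc}, $Q(u_0)=\lambda_0^*$. This number is positive because $\Phi_0(u_0)\ge(1-\kappa)A(u_0)>0$.

ii) Lemma \ref{sob} gives $\lambda_0^*\ge0$ and $\Phi_0(U_\varepsilon)=0$. Let $\alpha=2^{-N/2}c_0$. The bounded function $F(\cdot,\alpha)$ is positive a.e., so it has a Lebesgue point in $\Omega$ at which it is positive. Take this point as the origin, fix a ball $B_r\subset\Omega$ centered there, and set
\[
m=c_0\,(\varepsilon/r^2)^{\frac{N-2}{2}},\qquad u_\varepsilon=G_mU_\varepsilon=(U_\varepsilon-m)^+ .
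\]
Since $U_\varepsilon<m$ for $|x|\ge r$, we have $u_\varepsilon\in H^1_0(\Omega)$. By \eqref{key} and \eqref{sub},
\[
\Phi_0(u_\varepsilon)\le R_m(U_\varepsilon)\le m\int_{\R^N}U_\varepsilon^{q-1}dx
=m\,\varepsilon^{\frac{N-2}{2}}\int_{\R^N}U_1^{q-1}dx=C\varepsilon^{N-2}.
\]
The last integral is finite because $U_1^{q-1}$ decays like $|x|^{-N-2}$.

If $|x|\le\sqrt\varepsilon\le1$, then $\varepsilon/(\varepsilon^2+|x|^2)\ge\frac12$, that is, $U_\varepsilon(x)\ge2\alpha$. So for small $\varepsilon$ we have $u_\varepsilon\ge\alpha$ on $B_{\sqrt\varepsilon}$. As $F(x,\cdot)$ is nonnegative and increasing on $[0,\infty)$, our choice of origin gives
\[
J(u_\varepsilon)\ge\int_{B_{\sqrt\varepsilon}}F(x,\alpha)\,dx\ge C'\varepsilon^{\frac N2}
\]
for small $\varepsilon$, with $C'>0$. Hence $Q(u_\varepsilon)\le(C/C')\,\varepsilon^{\frac{N-4}{2}}$, which tends to $0$ because $N>4$.
\end{proof}

\section{Existence and non-existence results}\label{S3}

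\subsection{Global minimizers for $\lambda\ge\lambda_0^*$}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\kappa\le1$. By $(\mathcal F_3)$, $\Phi_\lambda(u)\ge\frac b4\|u\|^4-C_\lambda(1+\|u\|^q)$, so $\Phi_\lambda$ is coercive. It is sequentially weakly lower semicontinuous by Proposition \ref{lsc} and \eqref{J}. Hence it has a global minimizer, and every global minimizer solves $(\mathcal P_\lambda)$. For $u\ne0$,
\begin{equation}\label{sign}
\Phi_\lambda(u)=\big(Q(u)-\lambda\big)J(u).
\end{equation}
Thus the minimum is negative if $\lambda>\lambda_0^*$, it is zero if $\lambda=\lambda_0^*$, and $\Phi_\lambda(u)>0$ for all $u\neq0$ if $\lambda<\lambda_0^*$. When $\kappa<1$, Proposition \ref{ext} gives $\lambda_0^*>0$ and $u_0\ne0$ with $\Phi_{\lambda_0^*}(u_0)=0$, which proves i)--iii). When $\kappa=1$ it gives $\lambda_0^*=0$, so i) holds for all $\lambda>0$.

Finally, by \eqref{quot}, $\lambda_0^*$ is an infimum of affine functions of $(a,b)$, hence upper semicontinuous. For sequences as in the statement, $\lambda_0^*(a_k,b_k)\ge0$ and $a^{\frac{N-4}{2}}b=C_1(N)$. Therefore
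\[
0\le\limsup_k\lambda_0^*(a_k,b_k)\le\lambda_0^*(a,b)=0. \qedhere
\]
\end{proof}

\subsection{Local minimizers for $\lambda<\lambda_0^*$}

Let $\kappa<1$ and let $u_0$ be as in Proposition \ref{ext}. Choose $\rho>0$ such that $J>\rho$ on $\{Q\le\lambda_0^*+1\}$, and put $\delta=\min\{\lambda_0^*,\rho/J(u_0)\}$. Then $J(u_0)>\rho$, and \eqref{sign} gives
\begin{equation}\label{barrier}
\Phi_\lambda(u_0)<\rho\le\inf_{\{J=\rho\}}\Phi_\lambda\qquad\text{for }\lambda_0^*-\delta<\lambda\le\lambda_0^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $\{J\ge\rho\}$ is sequentially weakly closed, so $\Phi_\lambda$ attains its minimum on it. By \eqref{barrier}, the minimizer lies in the open set $\{J>\rho\}$. It is thus a local minimizer of $\Phi_\lambda$, and its energy is positive by Theorem \ref{T1} iii).
\end{proof}

\subsection{Mountain pass solutions}

Replacing $(a,b)$ by $(2a/q,4b/q)$ turns $\kappa$ into
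\[
\tilde\kappa=\left(\frac{C_2(N)}{a^{\frac{N-4}{2}}b}\right)^{\frac{2}{N-2}},
\]
and \eqref{max} becomes
\begin{equation}\label{max2}
S_N^{-q/2}t^q\le\tilde\kappa\,(at^2+bt^4)\quad(t>0),\qquad\text{with equality only for }t^2=\frac{2a}{(N-4)b}.
\end{equation}
We use two standard results, in this subsection only.
\begin{itemize}
\item The mountain pass lemma \cite[Theorem 2.2]{BN}. Let $\Phi$ be $C^1$ on a Banach space, $V$ an open neighborhood of $0$, and $e\notin V$. Suppose $\inf_{\partial V}\Phi>\max\{\Phi(0),\Phi(e)\}$, and let $c=\inf_\gamma\max_\gamma\Phi$, the infimum being over paths from $0$ to $e$. Then $c\ge\inf_{\partial V}\Phi$, and there is a sequence with $\Phi(u_k)\to c$ and $\Phi'(u_k)\to0$.
\item The Brezis--Lieb lemma \cite{BL}. If $(u_k)$ is bounded in $L^q$ and $u_k\to u$ a.e., then $\|u_k\|_q^q-\|u_k-u\|_q^q\to\|u\|_q^q$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
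Here $\kappa<\tilde\kappa\le1$. We apply the mountain pass lemma with $e=u_0$. If $\lambda_0^*-\delta<\lambda\le\lambda_0^*$, take $V=\{J<\rho\}$ and use \eqref{barrier}. If $\lambda>\lambda_0^*$, then $\Phi_\lambda(u_0)<0$, and we take for $V$ a small ball, on whose boundary $\Phi_\lambda\ge\frac{1-\kappa}{2}A$ by Lemma \ref{sob} and \eqref{J}. In both cases we obtain a level $c_\lambda>0$ and a sequence with $\Phi_\lambda(u_k)\to c_\lambda$ and $\Phi_\lambda'(u_k)\to0$.

By coercivity we may assume that $u_k\to u$ weakly and a.e., and that $\|u_k-u\|\to\ell$. It suffices to show that $\ell=0$. We have $\int_\Omega f(x,u_k)(u_k-u)\,dx\to0$ by $(\mathcal F_3)$, and
\[
\int_\Omega|u_k|^{q-2}u_k(u_k-u)\,dx=\|u_k\|_q^q-\|u\|_q^q+o(1)=\|u_k-u\|_q^q+o(1).
\]
So $\Phi_\lambda'(u_k)(u_k-u)\to0$ and \eqref{max2} give
\[
(a+b\|u\|^2+b\ell^2)\,\ell^2=\lim_k\|u_k-u\|_q^q\le S_N^{-q/2}\ell^q\le\tilde\kappa\,(a\ell^2+b\ell^4).
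\]
If $\tilde\kappa<1$, this forces $\ell=0$. If $\tilde\kappa=1$ and $\ell>0$, it forces $u=0$ and $\ell^2=\frac{2a}{(N-4)b}$, whence
\[
c_\lambda=\Big(\frac12-\frac1q\Big)a\ell^2+\Big(\frac14-\frac1q\Big)b\ell^4=\frac{a^2}{N(N-4)b}.
\]
This is impossible for large $\lambda$. Indeed, the continuous functions $t\mapsto\max\{\Phi_\lambda(tu_0),0\}$ decrease to $0$ on $[0,1]$ as $\lambda\to\infty$, so $c_\lambda\to0$ by Dini's theorem.
\end{proof}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{T4}]
For $u\ne0$, the number $\Phi_\lambda'(u)u$ has the sign of $\tilde Q(u)-\lambda$, where
\[
\tilde Q(u)=\frac{a\|u\|^2+b\|u\|^4-\|u\|_q^q}{\int_\Omega f(x,u)u\,dx}.
\]
This is the quotient \eqref{quot} with $(2a/q,4b/q)$ in place of $(a,b)$ and $\frac1q\int_\Omega f(x,u)u\,dx$ in place of $J$. The latter functional also satisfies \eqref{J}, which is all that the proof of Proposition \ref{ext} i) uses about $J$. As $\tilde\kappa<1$, $\tilde Q$ attains a positive minimum $\lambda^*$. Moreover, $\tilde Q$ is continuous on the connected set $H^1_0(\Omega)\setminus\{0\}$ and tends to $\infty$ at the origin, by Lemma \ref{sob} and \eqref{J}. Its range is therefore $[\lambda^*,\infty)$, which is the asserted equivalence.

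Finally, $t\mapsto\Phi_{\lambda_0^*}(tu_0)$ is positive for small $t>0$ and vanishes at $t=1$. Its derivative is thus negative at some $t\in(0,1)$, and $\lambda^*\le\tilde Q(tu_0)<\lambda_0^*$.
\end{proof}

\end{document}
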